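\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[A direct solution of the Whitney problems]{A Direct Solution of the
Whitney Problems for Vector-Valued Functions and Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{FL}, C.~Fefferman and G.~K.~Luli answered the following question for
the spaces $\mathcal X=C^m(\R^n)$ and $\mathcal X=C^{m,\omega}(\R^n)$.

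\begin{problem}[Brenner--Hochster--Koll\'ar]\label{bhk}
Let $h_1,\dots,h_d$ and $\phi$ be vector-valued functions on a set
$E\subset\R^n$. When does the equation $\sum_i\phi_ih_i=\phi$ on $E$ have a
solution $\phi_1,\dots,\phi_d\in\mathcal X$?
\end{problem}

The scalar equation $\phi_1=\phi$ is Whitney's extension problem \cite{W}. The
answer in \cite{FL} rests on two theorems about jets, which are reduced there
to deep scalar theorems of Fefferman \cite{F2,F3}. We give short proofs of both
theorems that do not use the scalar case. Apart from elementary analysis, we
need only Helly's theorem and the classical Whitney extension theorem.

Fix $m\ge0$ and $n,d\ge1$. Let $\cP$ be the space of $\R^d$-valued polynomials
on $\R^n$ of degree at most $m$, and let $J_xG$ be the Taylor polynomial of
order $m$ of $G$ at $x$. Put
\[
D=\dim\cP,\qquad N=(mD+2)(D+1),\qquad k^\#=(D+2)^{2N+1}.
\]

\begin{problem}[Whitney's problem for jets in $C^{m,\omega}$]
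For each $x\in E$, let $f(x)\in\cP$, and let $\sigma(x)\subset\cP$ be convex
and symmetric. When are there $G\in C^{m,\omega}(\R^n,\R^d)$ and $M<\infty$
with $J_xG\in f(x)+M\sigma(x)$ throughout $E$?
\end{problem}

The first theorem reduces this to sets of bounded size. Its terms are defined
in Section~\ref{notation}.

\begin{thm}[{\cite[Theorem 1]{FL}}]\label{thm1}
Let $E\subset\R^n$ be any set, $\omega$ a regular modulus of continuity, and
$M>0$. For $x\in E$, let $f(x)\in\cP$, and let $\sigma(x)\subset\cP$ be Whitney
$\omega$-convex at $x$ with constant $A$. Suppose that every $S\subset E$ with
$\#S\le k^\#$ admits a function $G^S$ with
\[
\|G^S\|_{C^{m,\omega}(\R^n,\R^d)}\le M,\qquad
J_xG^S\in f(x)+M\sigma(x)\quad(x\in S).
\]
Then there is a function $G$ with
\[
\|G\|_{C^{m,\omega}(\R^n,\R^d)}\le KM,\qquad
J_xG\in f(x)+KM\sigma(x)\quad(x\in E),
\]
where $K$ is determined by $m,n,d,A$.
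\end{thm}

Now let $E$ be compact. A subspace $I\subset\cP$ is a \emph{submodule at $x$}
if $J_x(qP)\in I$ for all $P\in I$ and all scalar polynomials $q$. A
\emph{bundle} is a family $\cH=(H(x))_{x\in E}$ in which each \emph{fiber}
$H(x)$ is either empty or a coset of a submodule at $x$. A \emph{section} of
$\cH$ is a function $G\in C^m(\R^n,\R^d)$ with $J_xG\in H(x)$ for all $x\in E$.

\begin{problem}[Whitney's problem for jets in $C^m$]
Which bundles have sections?
\end{problem}

The \emph{Glaeser refinement} of $\cH$ retains those $P_0\in H(x_0)$ that pass
the following test. For every $\gamma>0$ there is $r>0$ such that any points
$x_1,\dots,x_{k^\#}\in E$ within distance $r$ of $x_0$ carry jets
$P_i\in H(x_i)$ with
\[
|\partial^\alpha(P_i-P_j)(x_i)|\le\gamma|x_i-x_j|^{m-|\alpha|}
\qquad(|\alpha|\le m,\ 0\le i,j\le k^\#).
\]
This notion grew out of the work of Glaeser \cite{G},
Bierstone--Milman--Paw\l ucki \cite{BMP}, and Fefferman \cite{F3}.

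\begin{thm}[{\cite[Theorem 2]{FL}}]\label{thm2}
A bundle that has no empty fiber and equals its Glaeser refinement has a
section.
\end{thm}

Increasing $k^\#$ only strengthens the hypotheses, so both theorems hold for
every larger value as well.

Finiteness principles such as Theorem~\ref{thm1} originate with Brudnyi and
Shvartsman (see \cite{BS}). For $d=1$, Fefferman proved Theorem~\ref{thm1} in
\cite{F2}, extending \cite{F1}. His proof is an induction over all sets of
multi-indices, with bases of polynomials that must be rescaled and relabeled.
Fefferman--Israel--Luli \cite{FIL} recast that induction for more general
convex constraints; see \cite{JLO} for arbitrary $\omega$. The closest
predecessors of our proof are due to Carruth--Frei-Pearson--Israel--Klartag
\cite{CFIK} and Carruth--Frei-Pearson--Israel \cite{CFI}. They treat
interpolation of scalar values with $\omega(t)=t$. They induct on a
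``complexity'' defined by transversality of convex sets, and bound it
separately, by semialgebraic geometry in \cite{CFIK} and by an analysis of
rescaling in \cite{CFI}.

Our induction does not examine the shape of any convex set. It carries along
one \emph{linear subspace} $L$ of directions in which a jet can be altered at
little cost, and it runs on an integer read off from $L$. If $L$ is far from a
submodule, multiplication by a coordinate enlarges $L$ at small scales.
Otherwise $L$ has a translation-invariant complement $V$, and we choose all
jets in one coset of $V$. These jets stay compatible down to the scale at which
either $L$ can be enlarged or the degree of its large minors drops. The same
argument covers every $d$, every $\omega$ and every Whitney $\omega$-convex
constraint.

It also covers the degenerate modulus $\omega\equiv1$, and this leads to a
short proof of Theorem~\ref{thm2}. The finiteness principle with
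$\omega\equiv1$ gives local approximate sections. Compactness of $E$ turns
these into one modulus of continuity for which the finiteness principle applies
on all of $E$. The induction on the number of strata in \cite{F3} is not
needed.

\begin{remark}
Several ingredients are borrowed. The sets $\Gamma_j$, their transport by
Helly's theorem, monotonic sets, corrections by small homogeneous solutions,
and the scheme of stopping and patching are Fefferman's \cite{F1,F2}. The
formulation in terms of a coset of an invariant subspace, and the use of
compactness to find that subspace, come from \cite{CFIK}. Counting degrees to
control a subspace under dilations is close to the argument of \cite{CFI}, where
the induction also has length $O(mD^2)$. Constructing a modulus in order to
apply a $C^{m,\omega}$ theorem is an idea from \cite{F3}. We have not optimized
$k^\#$; see \cite{BM,Sh} for ways to lower finiteness constants.
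\end{remark}

\section{Notation and Definitions}\label{notation}

Balls $B(x,r)$ are closed. The letters $c,C$ denote positive constants
determined by $m,n,d,A$, which may change from line to line.

A \emph{weight} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ such
that $\omega(1)=1$ and $\omega(t)/t$ is nonincreasing. A \emph{regular modulus
of continuity} is a weight with $\omega(0+)=0$. (A modulus given on $[0,1]$ is
extended by the value $1$.) The constant $1$ is a weight.

The space $C^m(\R^n,\R^d)$ consists of the functions with bounded continuous
derivatives through order $m$. The $C^{m,\omega}$ norm of such a function $G$ is
the least $M$ with $|\partial^\alpha G_j|\le M$ for $|\alpha|\le m$, and
$|\partial^\alpha G_j(x)-\partial^\alpha G_j(y)|\le M\omega(|x-y|)$ for
$|\alpha|=m$ and $0<|x-y|\le1$.

Let $\omega$ be a weight. A nonempty, closed, convex, symmetric set
$\sigma\subset\cP$ is \emph{Whitney $\omega$-convex at $x$ with constant $A$}
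if $J_x(qP)\in A\sigma$ whenever $P\in\sigma$, $q$ is a scalar polynomial of
degree at most $m$, and for some $r\in(0,1]$,
\[
|\partial^\alpha P_j(x)|\le\omega(r)r^{m-|\alpha|},\qquad
|\partial^\alpha q(x)|\le r^{-|\alpha|}\qquad(|\alpha|\le m,\ 1\le j\le d).
\]
Submodules at $x$ have this property with $A=1$, for every weight.

Let $|\cdot|$ be the Euclidean norm on $\cP$ for which the \emph{monomials}
$z^\alpha e_j$ are orthonormal. Put
\[
(T_{x,r}P)(z)=\frac{P(x+rz)}{r^m\omega(r)},\qquad |P|_{x,r}=|T_{x,r}P|.
\]
We write $\dist_{x,r}$ for distance in this norm. Comparing coefficients gives
\begin{gather}
|P|_{x,r}\le\frac{\omega(r)}{\omega(s)}|P|_{x,r}\le|P|_{x,s}
\le(r/s)^{m+1}|P|_{x,r}\qquad(0<s\le r),\label{scale}\\
|P|_{y,r}\le C|P|_{x,r}\qquad(|x-y|\le r).\label{center}
\end{gather}
We often use these two estimates without comment.

A \emph{field} on $X\subset\R^n$ is a family $F=(F_x)_{x\in X}$ of elements of
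$\cP$. Set
\[
[F]=\sup_{x\ne y}|F_x-F_y|_{x,|x-y|},\qquad
\|F\|=\max\Big\{[F],\ \sup_x|F_x|_{x,1}\Big\},
\]
with $\sup\emptyset=0$. We quote two classical results.

\begin{itemize}
\item \emph{Helly's theorem.} A finite family of convex subsets of $\cP$ has a
common point if every subfamily with at most $D+1$ members does.

\item \emph{The theorems of Taylor and Whitney} \cite{W,G},
\cite[Chapter VI]{St}. Let $\omega$ be a regular modulus of continuity. The
field $F_x=J_xG$ satisfies $\|F\|\le C\|G\|_{C^{m,\omega}}$. Conversely, every
field on $X$ with $\|F\|<\infty$ has this form for some $G$ with
$\|G\|_{C^{m,\omega}}\le C\|F\|$. Here $C$ depends only on $m,n,d$. (The set $X$
need not be closed, since $F$ extends to $\overline X$ by continuity.)
\end{itemize}

For a smooth scalar function $\theta$, define the field $\theta F$ by
$(\theta F)_x=J_x(\theta F_x)$.

\begin{lem}\label{product}
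Let $0<s\le r\le1$ and $\diam X\le s$. Suppose that
$|\partial^\alpha\theta|\le r^{-|\alpha|}$ on the convex hull of $X$ for
$|\alpha|\le m+1$, and that $|F_x|_{x,r}\le b$ on $X$, where $b>0$. Then:
\begin{enumerate}
\item[(i)] $|(\theta F)_x|_{x,r}\le Cb$;
\item[(ii)] $\displaystyle[\theta F]\le C[F]+Cb\,\frac{s\,\omega(r)}{r\,\omega(s)}
\le C[F]+Cb$;
\item[(iii)] if $\sigma$ is Whitney $\omega$-convex at $x$ with constant $A$,
and $F_x\in b'\sigma$ with $b'\ge b$, then $(\theta F)_x\in Cb'\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Leibniz's rule gives $|J_x(\theta P)|_{x,t}\le C|P|_{x,t}$ for $t\le r$, hence
(i). For (ii), let $t=|x-y|$ and write
\[
(\theta F)_x-(\theta F)_y=J_x\big(\theta(F_x-F_y)\big)+(J_x-J_y)(\theta F_y).
\]
In the norm $|\cdot|_{x,t}$, the first term is at most $C[F]$. On the segment
from $x$ to $y$, the derivatives of order $m+1$ of the function $\theta F_y$ are
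at most $Cb\,\omega(r)/r$. By Taylor's theorem, the second term is at most
$Cb\,t\omega(r)/(r\omega(t))$. Since $t/\omega(t)$ is nondecreasing, (ii)
follows. For (iii), apply the definition of Whitney $\omega$-convexity to
$P=F_x/(m!\,b')$ and $q=J_x\theta$.
\end{proof}

\section{The Finiteness Principle for $C^{m,\omega}$}

By the theorems of Taylor and Whitney, Theorem~\ref{thm1} is a consequence of
the following statement about fields.

\begin{thm}\label{thm3}
Let $\omega$ be any weight, and let $E,f,\sigma,A,M$ be data as in
Theorem~\ref{thm1}. Suppose that every $S\subset E$ with $\#S\le k^\#$ carries a
field $F$ with $\|F\|\le M$ and $F_x\in f(x)+M\sigma(x)$ for $x\in S$. Then $E$
carries a field $F$ with $\|F\|\le KM$ and $F_x\in f(x)+KM\sigma(x)$ for
$x\in E$. The constant $K$ is determined by $m,n,d,A$.
\end{thm}

The conclusion asks for a point of the compact space
$\prod_{x\in E}\{P:|P|_{x,1}\le KM\}$ that satisfies a family of closed
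conditions, each involving at most two coordinates. So we may assume throughout
this section that \emph{$E$ is finite}.

We use one small parameter $\eps\in(0,1)$, and put $\Lambda=\eps^{-N}$. The
constants $c,C$ do not depend on $\eps$, whereas constants written $K$ may. The
value of $\eps$ is fixed in Lemma~\ref{key}, in terms of $m,n,d,A$.

\subsection*{Solutions}

An \emph{$M$-solution} on $X\subset E$ is a field $F$ on $X$ with
\[
[F]\le M,\qquad F_x\in f(x)+M\Lambda\sigma(x)\quad(x\in X).
\]
A \emph{null} $M$-solution is defined in the same way with $f=0$. For $x\in X$
and $j\ge0$, let $\Gamma_j(x,X,M)$ be the set of $P\in\cP$ such that, for every
$S\subset X$ with $\#S\le(D+2)^j$, some $M$-solution $F$ on $S\cup\{x\}$ has
$F_x=P$. Define $\Gamma^0_j$ likewise with null solutions, and put
\[
g_j(P;x,X)=\inf\{M>0:P\in\Gamma^0_j(x,X,M)\}.
\]
This is a seminorm in $P$, with the value $+\infty$ allowed. Decreasing $j$ or
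$X$ enlarges $\Gamma_j$ and decreases $g_j$. By adding and subtracting
solutions, we see that for $P,P'\in\Gamma_j(x,X,M)$,
\begin{equation}\label{add}
g_j(P-P';x,X)\le2M,\qquad
P+Q\in\Gamma_j(x,X,2M)\ \text{ if }g_j(Q;x,X)<M.
\end{equation}

\begin{lem}[Transport, after \cite{F1}]\label{transport}
If $P\in\Gamma_{j+1}(x,X,M)$ and $y\in X$, then there is
$P'\in\Gamma_j(y,X,M)$ such that $|P-P'|_{x,r}\le M$ and $|P-P'|_{y,r}\le M$ for
all $r\ge|x-y|$. If $y=x$, we may take $P'=P$. The same holds for $\Gamma^0$.
\end{lem}

\begin{proof}
For each $S\subset X$ with $\#S\le(D+2)^j$, consider the convex set of values
$F_y$, where $F$ is an $M$-solution on $S\cup\{x,y\}$ with $F_x=P$. Any $D+1$ of
these sets meet, because $(D+1)(D+2)^j+1\le(D+2)^{j+1}$. By Helly's theorem they
have a common point $P'$. The estimates follow from $[F]\le M$.
\end{proof}

The next lemma is the usual Whitney patching argument.

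\begin{lem}[Patching]\label{patch}
Let $x_0\in X\subset E$, and let $\rho:X\to(0,1]$ be $1$-Lipschitz. For each
$x\in X$, let $F^x$ be an $M$-solution on $X\cap B(x,\rho(x))$, and write
$P_x=F^x_x$. Suppose that
\begin{equation}\label{compatible}
|P_x-P_y|_{x,\max\{|x-y|,\rho(x)\}}\le M\qquad(x,y\in X).
\end{equation}
Then there is a $CM$-solution $F$ on $X$ with $F_{x_0}=P_{x_0}$ and
$|F_x-P_x|_{x,\rho(x)}\le CM$ for all $x\in X$.
\end{lem}

\begin{proof}
Starting with $x_0$, choose a maximal family of points $x_0,x_1,\dots$ of $X$
for which the balls $B(x_i,\rho_i/100)$ are disjoint, where $\rho_i=\rho(x_i)$.
By maximality and the Lipschitz condition, the balls $B(x_i,2\rho_i/99)$ cover
$X$. For $x\in X$, let
\[
I(x)=\{i:|x-x_i|\le(\rho(x)+\rho_i)/8\}.
\]
Then $7/9\le\rho_i/\rho(x)\le9/7$ for $i\in I(x)$. Comparing volumes gives
$\#I(x)\le C$.

Take smooth functions $\chi_i$, equal to $1$ on $B(x_i,\rho_i/16)$ and supported
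in $B(x_i,\rho_i/8)$, with $|\partial^\alpha\chi_i|\le C\rho_i^{-|\alpha|}$ for
$|\alpha|\le m+1$. Put $\theta_i=\chi_i\prod_{j<i}(1-\chi_j)$. Only the factors
with $j\in I(x_i)$ matter, so $\theta_i$ obeys the same kind of bounds.
Moreover, $\sum\theta_i=1$ near $X$, and $\theta_0$ is the only nonzero term
near $x_0$. Define
\[
F_y=\sum_{i:\,y\in B(x_i,\rho_i/8)}J_y(\theta_iF^{x_i}_y).
\]
Then $F_{x_0}=P_{x_0}$.

Fix $x\in X$, and let $U=X\cap B(x,\rho(x)/8)$. For $y\in U$ and $i\in I(x)$ we
have $|y-x_i|\le\min\{\rho(x),\rho_i\}$. Hence $F^{x_i}-F^x$ is a null
$2M$-solution on $U$. Its value at $y$ is
\[
(F^{x_i}_y-P_{x_i})+(P_{x_i}-P_x)+(P_x-F^x_y),
\]
which is at most $CM$ in the norm $|\cdot|_{y,\rho(x)}$. On $U$ we have
$F=F^x+\sum_{i\in I(x)}\theta_i(F^{x_i}-F^x)$. By Lemma~\ref{product}, applied
to $\theta_i/C$, the field $F$ is a $CM$-solution on $U$, and
$|F_x-P_x|_{x,\rho(x)}\le CM$.

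There remain the pairs with $t=|x-y|>\rho(x)/8$. For these,
$\rho(x),\rho(y)\le9t$. So each of $F_x-P_x$, $P_x-P_y$ and $P_y-F_y$ is at most
$CM$ in the norm $|\cdot|_{x,t}$.
\end{proof}

\subsection*{The index of a subspace}

For a set $\cA$ of monomials, let $\deg\cA$ be the sum of their degrees, and let
$V_\cA$ be the span of the monomials outside $\cA$. Call $\cA$ \emph{monotonic}
if $z_iz^\alpha e_j\in\cA$ for all $i$ whenever $z^\alpha e_j\in\cA$ and
$|\alpha|<m$. In that case $V_\cA$ is closed under differentiation. It is
therefore invariant under translations, and under every $T_{x,r}$.

Let $L\subset\cP$ be a subspace with $\dim L=\#\cA$. Write the coefficients of
an orthonormal basis of $L$ as a matrix, and let $p_\cA(L)$ be the absolute
value of the minor indexed by $\cA$. (The empty minor is $1$.) The ratio of two
such minors can be computed from any basis of $L$.

Two subspaces $L,V$ of a Euclidean space are \emph{$\beta$-separated} if
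$\dist(P,V)\ge\beta|P|$ for all $P\in L$, where $0<\beta\le1$. This bounds their
angle from below, so it is symmetric in $L$ and $V$. The number $p_\cA(L)$ is
the product of the singular values of the orthogonal projection
$L\to V_\cA^\perp$, each of which is at most $1$. Thus $p_\cA(L)\le1$, and
\begin{equation}\label{angle}
p_\cA(L)\ge\beta\ \Longrightarrow\
L,V_\cA\text{ are $\beta$-separated}\ \Longrightarrow\ p_\cA(L)\ge\beta^D.
\end{equation}

\begin{lem}\label{dichotomy}
There is $\eta=\eta(m,n,d)>0$ such that every subspace $L\subset\cP$ has at
least one of the following properties.
\begin{enumerate}
\item[(a)] Some monotonic $\cA$ with $\#\cA=\dim L$ has $p_\cA(L)\ge\eta$.
\item[(b)] For every $u\in B(0,1)$ there are $i$ and $P\in L$ with $|P|\le1$ and
$\dist(J_u(z_iP),L)\ge\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose not. Compactness of the Grassmannians and of $B(0,1)$ then gives $L$ and
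$u$ such that $p_\cA(L)=0$ for all monotonic $\cA$ of size $\dim L$, and
$J_u(z_iP)\in L$ for all $P\in L$ and all $i$.

Order the monomials $z^\alpha e_j$ by degree, and then lexicographically in
$(\alpha,j)$. Let $\cA$ consist of the lowest monomials of the polynomials
$P(u+z)$, for $0\ne P\in L$. Gaussian elimination gives $\#\cA=\dim L$. The set
$\cA$ is monotonic, because $J_u((z_i-u_i)P)\in L$ and multiplication by $z_i$
preserves the order. If $0\ne P\in L$, then $P(u+z)\notin V_\cA$, and so
$P\notin V_\cA$ by translation invariance. Hence $p_\cA(L)>0$, a contradiction.
\end{proof}

Call a set $\cA$ as in (a) a \emph{label} of $L$. Let $w(L)$ be the largest
value of $2+\deg\cA$ over the labels of $L$, and let $w(L)=1$ if there are no
labels. Define the \emph{index}
\[
\ind L=(mD+2)(D-\dim L)+w(L).
\]
Since $1\le w(L)\le mD+2$, we have $1\le\ind L\le N$, and a subspace of larger
dimension has strictly smaller index.

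\subsection*{The induction}

Let $0\le\ell\le N$. We say that $X\subset E$ \emph{has level $\ell$} if there
are a point $a\in X$, a scale $r\in(0,1]$ with $r\ge\diam X$, and a subspace
$L\subset\cP$ such that
\begin{equation}\label{level}
\ind(T_{a,r}L)\le\ell,\qquad
g_{2\ell}(P;a,X)\le\eps^\ell|P|_{a,r}\quad(P\in L).
\end{equation}
No set has level $0$. Every nonempty set of diameter at most $1$ has level $N$,
as we see by taking $L=\{0\}$.

Write $X(x,s)=X\cap B(x,s/2)$. The following lemma is the heart of the proof. It
chooses jets that are compatible at every scale at which the level has not
dropped.

\begin{lem}\label{key}
The following holds if $\eps$ is small enough in terms of $m,n,d,A$. Let $X$
have level $\ell\ge1$, with $a,r,L$ as in \eqref{level}. Let $x_0\in X$ and
$P_0\in\Gamma_{2\ell}(x_0,X,M)$. Then there are
$P_x\in\Gamma_{2\ell-1}(x,X,2M)$ for $x\in X$, with $P_{x_0}=P_0$, such that
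\[
|P_x-P_y|_{x,s}\le KM
\]
whenever $0<|x-y|\le s\le r$, and either $s=r$ or $X(x,s)$ does not have level
$\ell-1$.
\end{lem}

\begin{proof}
Put $\delta=\eps^\ell$, so that $\delta\le\eps$ and $\delta\Lambda\ge1$. We
begin with three preparations.

First, apply Lemma~\ref{transport} for $\Gamma^0$ to a basis of $L$ that is
orthonormal for $|\cdot|_{a,r}$. For each $x\in X$ this gives a linear map
$\tau_x:L\to\cP$ with
\begin{equation}\label{tau}
|\tau_xP-P|_{a,r}+g_{2\ell-1}(\tau_xP;x,X)\le C\delta|P|_{a,r}.
\end{equation}
For small $\eps$, the space $L_x=\tau_xL$ has the same dimension as $L$, and
\begin{equation}\label{cheap}
g_{2\ell-1}(P;x,X)\le C\delta|P|_{x,r}\qquad(P\in L_x).
\end{equation}

Second, $C\delta\le\eps^{\ell-1}$ for small $\eps$. So for $s\le r$, the set
$Y=X(x,s)$ has level $\ell-1$ as soon as some subspace $L'$ satisfies
\begin{equation}\label{drop}
\ind(T_{x,s}L')<\ind(T_{a,r}L),\qquad
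g_{2\ell-2}(P;x,Y)\le C\delta|P|_{x,s}\quad(P\in L').
\end{equation}
The first condition is automatic if $\dim L'>\dim L$.

Third, for any seminorm $g$ and any norm $|\cdot|_*$ on $\cP$,
\begin{equation}\label{adjoin}
\begin{gathered}
\text{if $g\le\beta|\cdot|_*$ on $L_x\cup\{Q\}$ and
$\dist_*(Q,L_x)\ge c|Q|_*>0$,}\\
\text{then $g\le C\beta|\cdot|_*$ on $L_x\oplus\R Q$.}
\end{gathered}
\end{equation}
Indeed, $|P|_*+|tQ|_*\le C|P+tQ|_*$ for $P\in L_x$ and $t\in\R$.

\medskip
\noindent\emph{Case 1: $T_{a,r}L$ has no label.}
Let $P_x$ be obtained from $P_0$ by Lemma~\ref{transport}. Then
$|P_x-P_y|_{x,r}\le CM$. By \eqref{scale}, this gives the desired estimate for
all $s\ge\delta r$. It suffices to show that $Y=X(x,s)$ has level $\ell-1$ when
$s<\delta r$.

Apply Lemma~\ref{dichotomy}(b) to $T_{a,r}L$ with $u=(x-a)/r$. We obtain
$P\in L$ and a function $\theta(z)=(z_i-a_i)/r$ such that
\[
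|P|_{a,r}\le1,\qquad\dist_{a,r}(J_x(\theta P),L)\ge\eta.
\]
Put $Q=J_x(\theta\,\tau_xP)$. By \eqref{tau} and Lemma~\ref{product}(i), we have
$|Q|_{x,r}\le C$ and $\dist_{a,r}(Q,L_x)\ge\eta-C\delta$. Hence
$\dist_{x,r}(Q,L_x)\ge c$ for small $\eps$.

Let $S\subset Y$ with $\#S\le(D+2)^{2\ell-2}$. By \eqref{tau}, there is a null
$C\delta$-solution $F$ on $S\cup\{x\}$ with $F_x=\tau_xP$. It satisfies
$|F_y|_{y,r}\le C$ at each point. Apply Lemma~\ref{product} with $b=C$ and
$b'=C\delta\Lambda\ge b$. Since $s/r<\delta$, we find
\[
[\theta F]\le C\delta\,\frac{\omega(r)}{\omega(s)},\qquad
(\theta F)_y\in C\delta\Lambda\sigma(y),\qquad(\theta F)_x=Q.
\]
Thus $g_{2\ell-2}(Q;x,Y)\le C\delta\,\omega(r)/\omega(s)$. Now \eqref{cheap},
\eqref{adjoin} and \eqref{scale} give
\[
g_{2\ell-2}(R;x,Y)\le C\delta\,\frac{\omega(r)}{\omega(s)}|R|_{x,r}
\le C\delta|R|_{x,s}\qquad(R\in L_x\oplus\R Q).
\]
So $L'=L_x\oplus\R Q$ satisfies \eqref{drop}, as required.

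\medskip
\noindent\emph{Case 2: $T_{a,r}L$ has a label.}
Take a label $\cA$ of largest degree, and put $V=V_\cA$. By \eqref{angle} and
the invariance of $V$, the spaces $L$ and $V$ are $\eta$-separated for
$|\cdot|_{a,r}$. By \eqref{tau} and \eqref{center}, the spaces $L_x$ and $V$ are
$c$-separated for $|\cdot|_{x,r}$ if $\eps$ is small. Hence
\begin{equation}\label{split}
\cP=L_x\oplus V,\qquad p_\cA(T_{x,r}L_x)\ge c.
\end{equation}

Transport $P_0$ to $\tilde P_x\in\Gamma_{2\ell-1}(x,X,M)$, with
$\tilde P_{x_0}=P_0$. Let $R_x$ be the component of $\tilde P_x-P_0$ in $L_x$,
and put $P_x=\tilde P_x-R_x$. Separation gives $|R_x|_{x,r}\le CM$, so
$g_{2\ell-1}(R_x;x,X)\le C\delta M<M$. By \eqref{add},
\[
P_x\in\Gamma_{2\ell-1}(x,X,2M),\qquad P_x\in P_0+V,\qquad
|P_x-P_0|_{x,r}\le CM.
\]
Also $P_{x_0}=P_0$. The desired estimate for $s=r$ follows.

Suppose now that $|x-y|\le s\le r$ and that $Y=X(x,s)$ does not have level
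$\ell-1$. We claim that $L_x$ and $V$ are still $c$-separated for
$|\cdot|_{x,s}$.

By \eqref{cheap}, the space $L_x$ satisfies the second condition in
\eqref{drop}, so it violates the first. Therefore $T_{x,s}L_x$ has a label
$\cA'$ with $\deg\cA'\ge\deg\cA$. Up to a common factor, the map
$T_{x,s}T_{x,r}^{-1}$ multiplies $z^\alpha e_j$ by $(s/r)^{|\alpha|}$. Using
\eqref{split}, we obtain
\[
\frac{\eta}{p_\cA(T_{x,s}L_x)}
\le\frac{p_{\cA'}(T_{x,s}L_x)}{p_\cA(T_{x,s}L_x)}
=\Big(\frac sr\Big)^{\deg\cA'-\deg\cA}\,
\frac{p_{\cA'}(T_{x,r}L_x)}{p_\cA(T_{x,r}L_x)}\le C.
\]
The claim follows from \eqref{angle}.

Let $v=P_x-P_y\in V$, and suppose that $|v|_{x,s}>M/\delta$. Transport $P_y$ to
$P'\in\Gamma_{2\ell-2}(x,X,2M)$, and put $Q=P_x-P'$. By Lemma~\ref{transport}
and \eqref{add},
\[
|Q-v|_{x,s}\le2M<2\delta|v|_{x,s},\qquad
g_{2\ell-2}(Q;x,Y)\le4M\le C\delta|Q|_{x,s}.
\]
The first estimate and the claim give $\dist_{x,s}(Q,L_x)\ge c|Q|_{x,s}>0$ for
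small $\eps$. By \eqref{cheap} and \eqref{adjoin}, the space $L_x\oplus\R Q$
satisfies \eqref{drop}. This contradicts the assumption on $Y$. Hence
$|P_x-P_y|_{x,s}\le M/\delta$.

We have imposed only finitely many conditions on $\eps$, each of the form
$\eps\le c$. This completes the proof.
\end{proof}

From now on $\eps$ is fixed as in Lemma~\ref{key}.

\begin{lem}\label{main}
For $0\le\ell\le N$ there is $K_\ell$, determined by $m,n,d,A$, with the
following property. If $X$ has level $\ell$, $x_0\in X$, and
$P_0\in\Gamma_{2\ell}(x_0,X,M)$, then some $K_\ell M$-solution $F$ on $X$ has
$F_{x_0}=P_0$.
\end{lem}

\begin{proof}
We induct on $\ell$. The case $\ell=0$ is vacuous. For $\ell\ge1$, take $r$ and
$(P_x)$ from Lemma~\ref{key}. Call a subset of $X$ \emph{easy} if it has at most
one point, or if it lies in a subset of $X$ of level $\ell-1$. Define
\[
\rho(x)=\sup\{t\in(0,r]:X\cap B(x,2t)\text{ is easy}\}.
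\]
This function is positive because $X$ is finite. It is $1$-Lipschitz because
subsets of easy sets are easy.

The set $X\cap B(x,\rho(x))$ is easy, and $P_x\in\Gamma_{2\ell-2}(x,Y,2M)$
whenever $x\in Y\subset X$. So this set carries a $KM$-solution $F^x$ with
$F^x_x=P_x$. For a single point this follows from the definition of $\Gamma_j$,
and otherwise from the induction hypothesis.

Given $x\ne y$, put $t=\max\{|x-y|,\rho(x)\}$ and $s=\min\{r,5t\}$, so that
$t\le s\le5t$. If $s<r$, then $s/4>\rho(x)$, so $X(x,s)$ is not easy and does
not have level $\ell-1$. In either case Lemma~\ref{key} gives
$|P_x-P_y|_{x,s}\le KM$, and hence $|P_x-P_y|_{x,t}\le KM$. Now apply
Lemma~\ref{patch} with $KM$ in place of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $x\in E$. For $S\subset E$ with $\#S\le(D+2)^{2N}$, consider the convex set
of values $F_x$, where $F$ is an $M$-solution on $S\cup\{x\}$ with
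$|F_x|_{x,1}\le M$. By hypothesis, any $D+1$ of these sets meet. Helly's theorem
gives $P_x\in\Gamma_{2N}(x,E,M)$ with $|P_x|_{x,1}\le M$.

The set $E\cap B(x,1/2)$ has level $N$. By Lemma~\ref{main}, it carries a
$K_NM$-solution with value $P_x$ at $x$. The bounds $|P_x|_{x,1}\le M$ imply
\eqref{compatible} for $\rho\equiv1/2$, with $CM$ in place of $M$. So
Lemma~\ref{patch} gives a $KM$-solution $F$ on $E$ with $|F_x|_{x,1}\le KM$.
Absorbing $\Lambda$ into $K$ proves Theorem~\ref{thm3}, and with it
Theorem~\ref{thm1}.
\end{proof}

\section{The Extension Theorem for $C^m$}

Let $\cH$ be as in Theorem~\ref{thm2}, with $E\ne\emptyset$, and write $k=k^\#$.
An \emph{$\cH$-field} is a field with $F_x\in H(x)$ at each of its points. A
superscript $\circ$ marks norms formed with the weight $1$. For any weight
$\omega$ we then have $|P|_{x,r}=|P|^\circ_{x,r}/\omega(r)$.

\begin{lem}\label{local}
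Let $a\in E$, $P\in H(a)$ and $\gamma>0$. For all sufficiently small $r>0$ there
is an $\cH$-field $F$ on $E\cap B(a,2r)$ with $F_a=P$ and $[F]^\circ\le\gamma$.
\end{lem}

\begin{proof}
Let $K$ be the constant of Theorem~\ref{thm3} for $A=1$. Since $P$ survives
Glaeser refinement, the following holds for all small $r\le1/2$. For each
$S\subset E\cap B(a,2r)$ with $\#S\le k$, there is an $\cH$-field $F^S$ on
$S\cup\{a\}$ with $F^S_a=P$ and $[F^S]^\circ\le\gamma/K$. The field $F^S-P$
vanishes at $a$, so $\|F^S-P\|^\circ\le\gamma/K$.

For $x\ne a$, write $H(x)-P=f(x)+\sigma(x)$, where $\sigma(x)$ is a submodule at
$x$. Put $f(a)=0$ and $\sigma(a)=\{0\}$. Apply Theorem~\ref{thm3} on
$E\cap B(a,2r)$ with the weight $1$, and add $P$ to the resulting field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We will find a regular modulus of continuity $\omega$ and a number $M<\infty$
such that
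\begin{equation}\label{goal}
\text{every $S\subset E$ with $\#S\le k$ carries an $\cH$-field $F$ with
$\|F\|\le M$.}
\end{equation}
Theorem~\ref{thm3} then gives an $\cH$-field of finite norm on $E$, and
Whitney's theorem extends it to a section.

\medskip
\noindent\emph{Step 1: the modulus.}
We build a tree in which each node has finitely many children. The root, in
generation $0$, carries the set $E$. A node $\nu$ of generation $l\ge1$ carries
a point $a_\nu\in E$, a radius $r_\nu$, the compact set
$E_\nu=E\cap B(a_\nu,2r_\nu)$, and an $\cH$-field $F^\nu$ on $E_\nu$ with
$[F^\nu]^\circ\le2^{-l}$. We require the following of the children $\mu$ of a
node $\nu$.
\begin{itemize}
\item The points $a_\mu$ lie in $E_\nu$, and the balls $B(a_\mu,r_\mu)$ cover
$E_\nu$.
\item If $\nu$ is the root, then $r_\mu\le1/2$. Otherwise $r_\mu\le r_\nu/2$ and
$F^\mu_{a_\mu}=F^\nu_{a_\mu}$.
\end{itemize}
To obtain the children, apply Lemma~\ref{local} at each $a\in E_\nu$ with
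$P=F^\nu_a$ (at the root, with any $P\in H(a)$), and take a finite subcover.

Let $\rho_l>0$ be the least radius in generation $l$, and set
\[
\omega(t)=\sum_{l\ge1}2^{-l}\min\{1,t/\rho_l\}.
\]
This is a regular modulus of continuity.

\medskip
\noindent\emph{Step 2: sending a finite set down the tree.}
Let $S\subset E$ with $\#S\le k$, and place its points at the root. The points
that have reached a node $\nu$ lie in $E_\nu$, and we distribute them among the
children of $\nu$ as follows.

Among the balls $B(a_\mu,r_\mu)$ that contain an undistributed point, take one
of largest radius. At most $k-1$ of these points lie outside it, so one of the
shells
\[
\Big\{z:\Big(1+\frac{i-1}{k}\Big)r_\mu<|z-a_\mu|\le\Big(1+\frac ik\Big)r_\mu\Big\},
\qquad1\le i\le k,
\]
contains none of them. Send to $\mu$ all undistributed points with
$|z-a_\mu|\le(1+\frac{i-1}{k})r_\mu$. These lie in $E_\mu$. Repeat until no
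points remain. The chosen radii do not increase, so
\begin{equation}\label{apart}
|x-y|\ge\max\{r_\mu,r_{\mu'}\}/k
\quad\text{if $x,y$ go to distinct children $\mu,\mu'$ of $\nu$.}
\end{equation}

\medskip
\noindent\emph{Step 3: the field on $S$.}
Each $x\in S$ now follows a branch $\nu_1(x),\nu_2(x),\dots$. If $\nu=\nu_l(x)$
and $\mu=\nu_{l+1}(x)$ with $l\ge1$, then $F^\nu$ and $F^\mu$ agree at $a_\mu$,
and $|x-a_\mu|\le2r_\mu$. Hence
\[
|F^\mu_x-F^\nu_x|^\circ_{x,2r_\mu}\le2^{-l}+2^{-l-1}.
\]
The radii decrease along the branch. By \eqref{scale}, the limit
$F_x=\lim_lF^{\nu_l(x)}_x$ exists in $H(x)$, and
\begin{equation}\label{tail}
\big|F_x-F^{\nu_l(x)}_x\big|^\circ_{x,\,2r_{\nu_{l+1}(x)}}\le3\cdot2^{-l}
\qquad(l\ge1).
\end{equation}
The finitely many fields of generation $1$ are bounded. So $|F_x|_{x,1}\le M_0$
for some $M_0$ independent of $S$.

Let $x\ne y$ belong to $S$, and put $t=|x-y|$. Their branches eventually part,
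since the radii tend to zero. Let $\nu$, of generation $l$, be their last common
node. By \eqref{apart}, $t\ge\rho_{l+1}/k$.

If $l=0$, then \eqref{scale} and \eqref{center} give
$|F_x-F_y|_{x,t}\le CM_0\rho_1^{-m-1}$. If $l\ge1$, write
\[
F_x-F_y=(F_x-F^\nu_x)+(F^\nu_x-F^\nu_y)+(F^\nu_y-F_y).
\]
In the norm $|\cdot|^\circ_{x,t}$, the middle term is at most $2^{-l}$. The
other two are at most $C2^{-l}$, by \eqref{tail} and \eqref{apart}. Since
$\omega(t)\ge2^{-l-1}/k$, we obtain $|F_x-F_y|_{x,t}\le C$. None of these bounds
depends on $S$. This proves \eqref{goal}, and Theorem~\ref{thm2}.
\end{proof}

\section{Consequences for Problem~\ref{bhk}}

We close by recalling from \cite{FL} how the two theorems answer
Problem~\ref{bhk}. Nothing in this section was used above. Put
\[
H(x)=\Big\{P\in\cP:\sum_{i=1}^dP_i(x)h_i(x)=\phi(x)\Big\}.
\]
Each nonempty $H(x)$ is a coset of a submodule at $x$. A function
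$G=(\phi_1,\dots,\phi_d)$ solves the equation exactly when $J_xG\in H(x)$ for
all $x\in E$.

By Theorem~\ref{thm1}, there is a solution in $C^{m,\omega}$ if and only if the
equation can be solved on all subsets of $E$ with at most $k^\#$ points, with a
common bound on the norm.

For $C^m$, let $E$ be compact. Glaeser refinement takes bundles to bundles,
preserves their sections, and becomes stationary after $2D+1$ steps; see
\cite[Section 5]{FL}, which follows \cite{G,BMP,F3}. By Theorem~\ref{thm2},
there is a solution in $C^m$ if and only if $2D+1$ refinements of
$(H(x))_{x\in E}$ leave every fiber nonempty.

\end{document}
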